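\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbQ}{\mathbf Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\fc}{\mathfrak c}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\Pp}{\mathsf P^+}
\newcommand{\Pm}{\mathsf P^-}
\newcommand{\rs}{\upharpoonright}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[Pitowsky spin models without random reals]{Nonexistence of Pitowsky spin models without random reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

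One of the few places where the axioms of set theory bear on a proposal from physics is Pitowsky's work on hidden variables \cite{P1,P2,P3}. Pitowsky assigned a definite spin value to every direction in space so that the quantum mechanical probabilities hold on every circle of the sphere. The assignments are measurable on each circle but not on the sphere, and he obtained them from the Continuum Hypothesis or from Martin's Axiom.

Farah and Magidor \cite{FM} showed that some hypothesis beyond ZFC is needed. There are no such assignments if the continuum is real-valued measurable, and there are none in the random real model. In both cases the proof uses a Fubini theorem for functions that are not jointly measurable, due to Fremlin \cite{Fr} and Friedman \cite{Fri} respectively. This leaves open whether the existence of Pitowsky's functions is just another way of saying that such Fubini theorems fail. We show that it is not.

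The question is a mathematical one. Nothing below affects the objections to Pitowsky's models as physics, for which see \cite{Me,Ke}.

Our main result is a model of ZFC in which Pitowsky's functions do not exist, although no random real has been added and Fubini's theorem fails for separately measurable functions. We also prove that the functions exist whenever there is a nonmeager set of size $\aleph_1$. It follows that every cardinal in Cicho\'n's diagram takes, in our model, the least value compatible with nonexistence. A second model has the same diagram and does contain Pitowsky's functions, so the diagram does not decide the question. Finally, we show that the two hypotheses of \cite{FM} can be replaced by a common consequence, the equality of iterated integrals.

The idea behind the first model is that Pitowsky's functions are measurable on \emph{all} great circles, including generic ones. We add great circles that are not random, but are spread widely enough to meet the old circles at typical points. The behaviour of a function on a generic circle then ties together its behaviour on different families of old circles.

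\section{Pitowsky functions}

We use the notation of \cite{FM}. Thus $c(a,\theta)$ is the set of points of $S^2$ at angle $\theta$ from $a$, and $\mu_{a,\theta}$ is its normalized arc length. We write $C(a)$ and $\mu_a$ when $\theta=\pi/2$. The normalized area on $S^2$ is $\sigma$, and $\|F\|$ is the supremum norm. Measurability on a circle refers to Lebesgue measure on that circle.

\begin{definition}
A \emph{Pitowsky spin function} is an odd function $F\colon S^2\to[-1,1]$ that is measurable on every circle and satisfies
\[
\int F\,d\mu_{a,\theta}=F(a)\cos\theta\qquad(a\in S^2,\ 0\le\theta\le\pi).
\]
It is a \emph{spin-$1/2$ function} if its values are $\pm1$. It is a \emph{spin-$1$ function} if its values are $-1,0,1$ and it has the following distribution on each $c(a,\theta)$. When $F(a)\ne0$, the values $F(a),0,-F(a)$ have probabilities $\cos^4\frac\theta2$, $\frac12\sin^2\theta$, $\sin^4\frac\theta2$. When $F(a)=0$, the values $1,0,-1$ have probabilities $\frac12\sin^2\theta$, $\cos^2\theta$, $\frac12\sin^2\theta$.
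\end{definition}

\begin{definition}
A \emph{KSP function} is an even function $F\colon S^2\to\{0,1\}$ that is measurable on every great circle and such that, for every $a$,
\[
F(a)+F(b)+F(a\times b)=2\qquad\text{for $\mu_a$-almost all }b.
\]
\end{definition}

The linear functions $x\mapsto v\cdot x$ with $|v|\le1$ are Pitowsky spin functions. The nonexistence theorem of \cite{FM} therefore has to be read as allowing for them. Spin-$1/2$ and spin-$1$ functions are never linear. We consider two incompatible statements.
\begin{itemize}
\item[$\Pp$:] Spin-$1/2$ functions, spin-$1$ functions and KSP functions all exist.
\item[$\Pm$:] Every Pitowsky spin function is linear, and there is no KSP function.
\end{itemize}

The \emph{strong Fubini theorem}, $\SF$, says that no subset of $[0,1]^2$ has all vertical sections conull and all horizontal sections null. By an argument of Freiling (\cite{Frei}, see also \cite{LM}) this is equivalent to the equality of the two iterated integrals of a bounded function whenever both exist. The null and meager ideals are $\cN$ and $\cM$, and our reference for cardinal invariants is \cite{BJ}.

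\begin{thm}\label{T.main}\leavevmode
\begin{enumerate}
\item If ZFC is consistent, then each of $\Pm$ and $\Pp$ is consistent with ZFC and
\begin{equation}\tag{$*$}
\mathfrak u=\mathfrak d=\cov(\cN)=\non(\cN)=\aleph_1,\qquad \non(\cM)=\fc=\aleph_2.
\end{equation}
These equalities determine Cicho\'n's diagram and imply that $\SF$ fails.
\item Each of $\non(\cM)=\aleph_1$ and $\non(\cN)=\fc$ implies $\Pp$.
\item $\SF$ implies $\Pm$. In particular, $\non(\cN)<\cov(\cN)$ implies $\Pm$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (3) follows from Lemmas~\ref{L.rigid}, \ref{L.SF} and~\ref{L.card}. Part (2) is contained in Lemma~\ref{L.construct}. For (1), Lemma~\ref{L.values} gives a model $W_\beta$ of $(*)$ for each choice of a parameter $\beta$, and $\SF$ fails there by Lemma~\ref{L.card}. For slowly growing $\beta$, the model satisfies $\Pm$ by Theorem~\ref{T.approx} and Lemma~\ref{L.rigid}. For rapidly growing $\beta$, it satisfies $\Pp$ by Lemmas~\ref{L.fast} and~\ref{L.construct}.
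\end{proof}

By (2), $\Pm$ implies that $\non(\cM)$, $\cof(\cM)$ and $\cof(\cN)$ are at least $\aleph_2$. Under $(*)$ these three cardinals equal $\aleph_2$ and the other seven equal $\aleph_1$, so (1) is optimal in this respect. Part (2) gives $\Pp$ in the Sacks and Miller models, where Martin's Axiom fails. Both hypotheses of \cite{FM} imply $\non(\cN)<\cov(\cN)$ (see \cite{Fr,BJ}), so (3) contains the theorem of \cite{FM}.

Shipman \cite[p.~480]{Shi} announced the consistency of nonexistence in a paper on strong Fubini theorems, and \cite{FM} mentions an unpublished Fubini-type argument of Fremlin. We have not seen either argument, and part (3) may be close to them. Part (1) cannot be obtained from $\SF$, which is false in the model.

\section{Pencils}

\subsection{Iterated integrals}
A \emph{pencil with pole $b$} is a map $u\colon S^2\setminus\{\pm b\}\to[0,1)$ of one of two types. The \emph{latitude} is $u(x)=\angle(b,x)/\pi$. A \emph{longitude} is the angle modulo $\pi$ from a fixed great circle through $b$ to the great circle through $b$ and $x$, divided by $\pi$. In both cases the closure $C_s$ of $u^{-1}(s)$ is a circle for $0<s<1$. Let $\rho_s=\rho^u_s$ be the measure on $C_s$ with density $\frac\pi2|b\times x|$ relative to normalized arc length. Equivalently, $d\rho_s=d\ell/(4\pi|\nabla u|)$, where $\ell$ is arc length. Then
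\[
\sigma=\int_0^1\rho_s\,ds.
\]
If $F$ is bounded and measurable on the circles of $u$, and $k$ is a Borel function in $L^1(\sigma)$, put
\[
I_u(F,k)=\int_0^1\Big(\int Fk\,d\rho_s\Big)\,ds.
\]
This is defined when the inner integral is a measurable function of $s$.

\begin{definition}
A bounded function $F$ on $S^2$ has the \emph{Fubini property} if
\[
|I_u(F,k)-I_v(F,k')|\le\|F\|\,\|k-k'\|_1
\]
whenever $u$ and $v$ are pencils of the same type with poles $a$ and $b\ne\pm a$, and both terms on the left are defined.
\end{definition}

\begin{lemma}\label{L.rigid}
Suppose that every bounded function that is measurable on all great circles has the Fubini property. Then $\Pm$ holds.
\end{lemma}

\begin{proof}
Let $F$ be a Pitowsky spin function. For the latitude $u$ with pole $a$ and $k_a(x)=3a\cdot x$ we have
\[
I_u(F,k_a)=\int_0^\pi 3F(a)\cos^2\theta\,\frac{\sin\theta}2\,d\theta=F(a).
\]
Hence $|F(a)-F(b)|\le\|k_a-k_b\|_1$ for $b\ne\pm a$, and $F$ is continuous. The ordinary Fubini theorem now gives $F(a)=a\cdot\int3xF(x)\,d\sigma(x)$, so $F$ is linear.

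Let $F$ be a KSP function and $H=F-\frac23$. Integrating the defining identity over $C(a)$ gives
\begin{equation}\label{E.mean}
\int H\,d\mu_a=-\tfrac12H(a).
\end{equation}
Let $u$ be a longitude with pole $a$ and let $k_a(x)=8/(\pi|a\times x|)$. The circles of $u$ are $C(x_s)$, where $x_s$ runs through half of $C(a)$ at constant speed, and $k_a\rho_s=4\mu_{x_s}$. Since $H$ is even, two applications of \eqref{E.mean} give
\[
I_u(H,k_a)=-2\int_0^1H(x_s)\,ds=H(a).
\]
The map $a\mapsto k_a$ is continuous into $L^1(\sigma)$, because rotations act continuously on that space. So $H$ is continuous. As its values lie in $\{-\frac23,\frac13\}$, it is a nonzero constant, contradicting \eqref{E.mean}.
\end{proof}

\subsection{The strong Fubini theorem}
The next lemma is Freiling's argument, stated as an inequality so that the inner integrals need not be measurable.

\begin{lemma}\label{L.Freiling}
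Assume $\SF$. Let $f\colon[0,1]^2\to\bbR$ be bounded with all sections measurable. Let $g$ and $h$ be integrable, with $g(s)\le\int f(s,t)\,dt$ and $\int f(s,t)\,ds\le h(t)$ almost everywhere. Then $\int g\le\int h$.
\end{lemma}

\begin{proof}
Suppose $\int g>c>\int h$. Give $\Omega=[0,1]^\omega$ the product measure, and let
\[
A=\Big\{(\bar s,\bar t)\in\Omega^2:\liminf_n\frac1n\sum_{i<n}f(s_i,t_i)>c\Big\}.
\]
For $\bar s$ outside a null set $Y$, all $s_i$ satisfy the inequality for $g$ and the averages of $g(s_i)$ tend to $\int g$. For such $\bar s$, the strong law of large numbers for the independent, uniformly bounded variables $f(s_i,t_i)$ shows that the vertical section of $A$ is conull. Similarly the horizontal section at $\bar t$ is null for $\bar t$ outside a null set $Y'$. Since $\Omega$ is isomorphic to $[0,1]$ as a measure space, the set $(A\cup(Y\times\Omega))\setminus(\Omega\times Y')$ contradicts $\SF$.
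\end{proof}

\begin{lemma}\label{L.SF}
Under $\SF$, every bounded function on $S^2$ has the Fubini property.
\end{lemma}

\begin{proof}
Fix $F,u,v,k,k'$ as in the definition, and $\varepsilon>0$. Off the great circle through the two poles and the zero sets of $u$ and $v$, the map $(u,v)$ is a local diffeomorphism. In this open conull set choose a compact $K$ on which $k$ is bounded and such that $\int_{S^2\setminus K}|k|\,d\sigma<\varepsilon$. Let $J=4\pi|\det(\nabla u,\nabla v)|$ and
\[
f(s,t)=\sum\Big\{\frac{F(x)k(x)}{J(x)}:x\in K,\ u(x)=s,\ v(x)=t\Big\}.
\]
On $K$, the function $J$ is bounded away from $0$ and the fibres of $(u,v)$ have bounded size. So $f$ is bounded. A change of variable on each circle shows that the sections of $f$ are measurable and that
\[
\int f(s,t)\,dt=\int_KFk\,d\rho^u_s,\qquad \int f(s,t)\,ds=\int_KFk\,d\rho^v_t.
\]
Apply Lemma~\ref{L.Freiling} with
\begin{align*}
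g(s)&=\int Fk\,d\rho^u_s-\|F\|\int_{S^2\setminus K}|k|\,d\rho^u_s,\\
h(t)&=\int Fk'\,d\rho^v_t+\|F\|\Big(\int|k-k'|\,d\rho^v_t+\int_{S^2\setminus K}|k|\,d\rho^v_t\Big).
\end{align*}
We obtain $I_u(F,k)-I_v(F,k')\le\|F\|(\|k-k'\|_1+2\varepsilon)$. Let $\varepsilon\to0$ and use symmetry.
\end{proof}

The following facts are well known.

\begin{lemma}\label{L.card}
$\SF$ holds if $\non(\cN)<\cov(\cN)$, and fails if $\cov(\cN)=\aleph_1$.
\end{lemma}

\begin{proof}
Suppose $\non(\cN)<\cov(\cN)$ and all horizontal sections of $A$ are null. Take a nonnull $Y$ of size $\non(\cN)$, and a point $s$ outside the horizontal sections at all $t\in Y$. The vertical section at $s$ misses $Y$, so it is not conull. For the second claim, write $[0,1]$ as an increasing union of $\aleph_1$ null sets, and take the set of $(s,t)$ such that $t$ enters the union later than $s$.
\end{proof}

\section{Thin sets}

Call $X\subseteq\bbR^3$ \emph{thin} if every Lipschitz map from a subset of $X$ into $\bbR$ has null range. Sets of one-dimensional Hausdorff measure zero are thin, and so are sets of size less than $\non(\cN)$. Countable unions of thin sets are thin. Hence a locally Lipschitz map from a thin set into a circle has null range.

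The construction below follows Pitowsky's recursion over circles, with thin sets in place of countable ones.

\begin{lemma}\label{L.construct}
If $\bbR^3$ is the union of an increasing transfinite sequence of thin sets $X_\alpha$, then $\Pp$ holds. This hypothesis holds in each of the following cases:
\begin{enumerate}
\item $\non(\cN)=\fc$;
\item $\bbR^3$ is covered by $\aleph_1$ sets of one-dimensional Hausdorff measure zero;
\item $\non(\cM)=\aleph_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) use a well-ordering of type $\fc$, and for (2) take countable unions. Case (3) implies (2) by Rothberger's argument: if $Y$ is nonmeager and $Z$ is a dense $G_\delta$ of one-dimensional measure zero, then $Y+Z=\bbR^3$.

We may assume $X_\alpha=-X_\alpha$. For $0<\theta\le\pi/2$ let $\Gamma(a,\theta)=c(a,\theta)\cup c(-a,\theta)$. Its \emph{poles} are $\pm a$, and its \emph{rank} is the least $\alpha$ with $\theta a\in X_\alpha$. If $\Gamma$ has rank $\alpha$, form $\Gamma^\circ$ by removing from $\Gamma$ every $\Gamma'\ne\Gamma$ of rank at most $\alpha$, and also the poles of every $\Gamma'$ of rank at most $\alpha$. The sets $\Gamma^\circ$ are symmetric about the origin and pairwise disjoint.

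We claim that $\Gamma^\circ$ is conull in $\Gamma=\Gamma(a,\theta)$. The removed poles form a null set, since $z\mapsto z/|z|$ is locally Lipschitz off the origin. Any other $\Gamma'$ with the same poles is disjoint from $\Gamma$. Parametrize $c(a,\theta)$ by
\[
\cos\theta\,a+\sin\theta\,(\cos\phi\,e_1+\sin\phi\,e_2),
\]
where $a,e_1,e_2$ are orthonormal. For $a'\ne\pm a$, this point lies on $c(a',\theta')$ exactly when $p\cos\phi+q\sin\phi=r$. Here $(p,q)=\sin\theta\,(a'\cdot e_1,a'\cdot e_2)\ne0$ and $r=\cos\theta'-(a\cdot a')\cos\theta$. The solutions are
\[
(\cos\phi,\sin\phi)=\frac{r\,(p,q)\pm\sqrt{p^2+q^2-r^2}\,(-q,p)}{p^2+q^2}.
\]
They are locally Lipschitz functions of $\theta'a'$ on each of the sets $\{r^2<p^2+q^2\}$ and $\{r^2=p^2+q^2\}$. As $X_\alpha$ is thin, the claim follows.

Let $\rk(x)$ be the least rank of a $\Gamma$ having $x$ as a pole. If $x\in\Gamma(a,\theta)^\circ$, then $\rk(a)<\rk(x)$. Choose a pole $a_\Gamma$ of each $\Gamma$. Given functions $h_{\Gamma,m}$ on $\Gamma$, one for each possible value $m$, we can therefore define $F$ by recursion on $\rk$ so that
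\[
F(x)=h_{\Gamma,F(a_\Gamma)}(x)\qquad(x\in\Gamma^\circ).
\]
The values at points in no $\Gamma^\circ$ are chosen arbitrarily, subject to the required parity.

For a spin function, let $h_{\Gamma,m}$ be an odd Borel function whose distribution on $c(a_\Gamma,\theta)$ is the one prescribed for $F(a_\Gamma)=m$. For spin $1/2$ this means that the value $m$ has probability $\cos^2\frac\theta2$. Oddness can be arranged when $\theta=\pi/2$, because the distribution is then symmetric. In both spin cases the prescribed probability of $m'$, given $m$ and $\theta$, is unchanged by
\[
(m,m',\theta)\mapsto(-m,-m',\theta)\quad\text{and}\quad(m,m',\theta)\mapsto(m,-m',\pi-\theta).
\]
So $F$ has the correct distribution for all four pairs $(\pm a_\Gamma,\theta)$ and $(\pm a_\Gamma,\pi-\theta)$. Its mean is then correct as well.

For a KSP function, let $h_{\Gamma,m}=1$ except when $\Gamma=C(a)$ and $m=1$. In that case let $h_{\Gamma,1}$ be the indicator of two opposite half-open quarter circles. For almost every $b\in C(a)$, both $b$ and $a\times b$ belong to $C(a)^\circ$, and then $F(a)+F(b)+F(a\times b)=2$.
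\end{proof}

\section{The forcing}

Our forcing is a variant of $\mathbf{PT}_{f,g}$ from \cite[Chapter~7]{BJ}, with norms that measure density. It is motivated by Zapletal's forcing with Hausdorff measures \cite[\S4.4]{Za}, which underlies the separation of $\cov(\cN)$ from the covering numbers of Hausdorff null ideals in \cite{ES}. We prove the properties that we need directly.

Fix a recursive sequence $\beta$ of integers $\beta_n\ge8^{n+1}$. Put
\[
m_n=\beta_n^{2n},\qquad M_n=\{0,\dots,m_n-1\}^2,\qquad \Xi=\prod_nM_n.
\]
Let $T\subseteq\bigcup_n\prod_{j<n}M_j$ be a nonempty tree without terminal nodes. If $t\in T$ has length $n$ and $d$ immediate successors in $T$, let
\[
\nor_T(t)=n+\log_{\beta_n}(d/|M_n|).
\]
The forcing $\bbQ_\beta$ consists of the trees with $\nor_T(t)\to\infty$ as $|t|\to\infty$, ordered by inclusion. Retaining a fraction at least $1/\beta_n$ of the successors of $t$ lowers its norm by at most $1$.

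We write $[T]$ for the set of branches, $[t]$ for the cylinder of $t$, and $T_t$ for the tree of nodes comparable with $t$. The generic branch is $\dot\xi$. The probability measure $\nu_T$ on $[T]$ divides the mass of each node equally among its successors.

\subsection{Fusion and thinning}
Write $S\le_{n,k}T$ if $S\le T$, the two trees have the same nodes of length $n$, and all nodes of $S$ of length at least $n$ have norm at least $k$ in $S$. If $n_0<n_1<\cdots$ and $T^{k+1}\le_{n_k,k}T^k$, then $\bigcap_kT^k$ is a condition, called the \emph{fusion}. It agrees with $T^k$ up to length $n_k$. Say that $S$ \emph{settles} an open dense set $D$ if, for some $l$, we have $S_t\in D$ for all $t\in S$ of length $l$.

\begin{lemma}\label{L.fusion}
Given $T$, $k$ and an open dense $D$, for every sufficiently large $n$ some $S\le_{n,k}T$ settles $D$.
\end{lemma}

\begin{proof}
Let all nodes of $T$ of length at least $n$ have norm at least $k+1$. Call such a node $t$ \emph{good} if some $S\le_{|t|,k}T_t$ settles $D$. If at least half of the successors of $t$ are good, the union of their witnesses shows that $t$ is good.

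Suppose $t$ is not good. Keep only those nodes above $t$ that are reached through nodes that are not good. This retains at least half of the successors at each step, so it gives a condition. Extend it to $S\in D$, and take $t'\in S$ above $t$ beyond which all norms in $S$ are at least $k$. Then $S_{t'}$ shows that $t'$ is good, a contradiction. So all nodes of length $n$ are good, and the union of their witnesses is as required.
\end{proof}

By fusion, below any condition we can settle countably many open dense sets at once. Doing this for the open dense sets of a countable $N\prec H(\chi)$, with each step taken inside $N$, gives an $N$-generic condition. Thus $\bbQ_\beta$ is proper. It is also $\omega^\omega$-bounding. Indeed, for a name $\dot f$ for an element of $\omega^\omega$, densely many $T$ \emph{read} $\dot f$, meaning that each $\dot f(j)$ is decided by all $T_t$ at some level. This defines a continuous map $\xi\mapsto f^\xi$ on $[T]$, and $T$ forces $\dot f=f^{\dot\xi}$.

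\begin{lemma}\label{L.thin}
Let $\nu=\nu_T$. Let $K_0\supseteq K_1\supseteq\cdots$ be closed subsets of $[T]$ with $\nu(K_0)>0$, and suppose
\[
\nu(K_{n+1}\cap[t])\ge\delta_n\,\nu(K_n\cap[t])\qquad(t\in T,\ |t|=n),
\]
where $0<\delta_n\le1$ and $\beta_n\prod_{j\le n}(\delta_j/2)\to\infty$. Then $[S]\subseteq\bigcap_nK_n$ for some $S\le T$. In particular, every Borel set of positive $\nu_T$-measure contains $[S]$ for some $S\le T$.
\end{lemma}

\begin{proof}
Let $c_n=\nu(K_0)\prod_{j<n}(\delta_j/2)$. Let $S$ consist of the $t\in T$ such that $K_n$ has relative measure at least $c_n$ in $[t\rs n]$ for every $n\le|t|$. The root is in $S$. If $t\in S$ has length $n$, then $K_{n+1}$ has relative measure at least $2c_{n+1}$ in $[t]$. This relative measure is the average of those in the successors of $t$, so a fraction at least $c_{n+1}$ of the successors lies in $S$. Since $c_{n+1}\ge1/\beta_n$ for large $n$, the tree $S$ is a condition. Every neighbourhood of a branch of $S$ meets every $K_n$, so $[S]\subseteq\bigcap_nK_n$. For the last assertion take all $K_n$ equal to one compact set of positive measure, and $\delta_n=1$.
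\end{proof}

\subsection{Preservation}

\begin{lemma}\label{L.selective}
A selective ultrafilter $\cU$ generates an ultrafilter in the extension by $\bbQ_\beta$.
\end{lemma}

\begin{proof}
Let $T$ read a name $\dot A\subseteq\omega$. Put $\nu=\nu_T$ and $O_i=\{\xi\in[T]:i\in A^\xi\}$. Let $g$ be the weak limit along $\cU$ of the indicators of the $O_i$ in $L^2(\nu)$. Replacing $\dot A$ by its complement if necessary, we find a compact set $K$ of positive measure on which $g\ge\frac12$. For $e=(i_0,\dots,i_{n-1})$ let $K_e=K\cap\bigcap_{j<n}O_{i_j}$. Then
\[
A_e=\{i:\nu(K_e\cap O_i\cap[t])\ge\tfrac13\nu(K_e\cap[t])\text{ for all }t\in T\text{ of length }n\}
\]
belongs to $\cU$. By selectivity (see \cite{Ma}) there is an increasing sequence with range in $\cU$ such that $i_n\in A_{(i_0,\dots,i_{n-1})}$ for all $n$. Lemma~\ref{L.thin}, with $\delta_n=\frac13$, gives a condition forcing that every $i_n$ is in $\dot A$.
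\end{proof}

We use Shelah's preservation theorem in the form proved by Goldstern \cite{Go} and Goldstern--Kellner \cite[\S2]{GK}. Let $R_0\subseteq R_1\subseteq\cdots$ be arithmetical relations on $\omega^\omega$ with union $R$. Assume that the domain $\cC$ of $R$ and all sets $\{f:f\mathrel{R_j}r\}$ are closed. Assume also that every countable $N$ is \emph{covered} by some $r$, meaning that $f\mathrel Rr$ for all $f\in\cC\cap N$.

A forcing is \emph{preserving} if the following holds. Let $r$ cover a countable $N\prec H(\chi)$ containing the forcing. Let $N$ contain names $\dot f_i$ $(i<k)$ for elements of $\cC$, and a decreasing sequence of conditions $p_j$ such that $p_j\Vdash\dot f_i\rs j=f_i^*\rs j$. Suppose $f_i^*\mathrel{R_{n_i}}r$ for $i<k$. Then some $N$-generic $q\le p_0$ forces that $r$ covers $N[\mathbf G]$ and that $\dot f_i\mathrel{R_{n_i}}r$ for all $i<k$.

\begin{thm}[\cite{Go,GK}]\label{T.pres}
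Let $P$ be a countable support iteration of proper preserving forcings. If $r$ covers a countable $N\prec H(\chi)$ containing $P$, then every $p\in P\cap N$ has an $N$-generic extension forcing that $r$ covers $N[\mathbf G]$.
\end{thm}

\begin{lemma}\label{L.outer}
A countable support iteration of $\bbQ_\beta$ preserves the outer measure of every set of outer measure one.
\end{lemma}

\begin{proof}
Let $\cC$ consist of the sequences $f$ of clopen subsets of $2^\omega$ such that $f(l)$ has measure at most $2^{-l}$. Put $f\mathrel{R_j}r$ if $r\notin f(l)$ for all $l\ge j$. Then $r$ covers $N$ exactly when it is random over $N$. We show that $\bbQ_\beta$ is preserving. Fix $N$, $r$, $p_j$, and $\dot f_i,n_i$ for $i<k$, as in the definition.

Suppose that $\langle S_j\rangle\in N$ is a sequence of conditions, each reading names $\dot f_0,\dots,\dot f_{k'-1}\in N$ for elements of $\cC$. Then
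\begin{equation}\label{E.tail}
\nu_{S_j}\{\xi:r\in f_i^\xi(l)\text{ for some }i<k',\ l\ge j\}\longrightarrow0.
\end{equation}
Indeed, as a function of $r$ the $j$th term has integral at most $k'2^{1-j}$. So \eqref{E.tail} holds outside a null Borel set coded in $N$.

Call $T\in N$ \emph{safe} for a finite list of pairs $(\dot f_i,n_i)$ from $N$ if it reads these names and
\[
\nu_T\{\xi:r\in f_i^\xi(l)\text{ for some listed $i$ and some }l\ge n_i\}<\tfrac12.
\]
In $N$, choose $S_j\le p_j$ reading the given $k$ names. On $[S_j]$ we have $f_i^\xi(l)=f_i^*(l)$ for $l<j$. By \eqref{E.tail}, some $S_j$ is safe for the given list. Call it $T^0$.

Suppose $T^m$ is safe for the current list. Take the next open dense set $D\in N$ and the next name $\dot f\in N$ for an element of $\cC$. In $N$, use Lemma~\ref{L.fusion} to choose $S_j\le_{l_j,m}T^m$ that settles $D$ and reads $\dot f$. Take $l_j$ above all levels used in earlier steps of the fusion, and so large that $T^m$ decides the first $j$ values of all listed names at level $l_j$. The measures $\nu_{S_j}$ and $\nu_{T^m}$ agree on events that depend only on these values. By \eqref{E.tail}, for large $j$ the condition $S_j$ is safe for the list extended by $(\dot f,j)$. Let $T^{m+1}$ be such an $S_j$.

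The fusion $T$ of the $T^m$ is $N$-generic. Consider the event that $r\in f_i^\xi(l)$ for some $i$ in the final infinite list and some $l\ge n_i$. It is an increasing union of events decided at finite levels. Each of these has the same measure under $\nu_T$ as under $\nu_{T^m}$ for large $m$. Hence the union has $\nu_T$-measure at most $\frac12$. By Lemma~\ref{L.thin}, some $S\le T$ has no branch in it. This $S$ is as required.

Theorem~\ref{T.pres} now shows that a nonnull set $Y$ stays nonnull: put a name for a null set into $N$, and choose $r\in Y$ random over $N$. If $Y$ has outer measure one, then so does $Y^\omega$ \cite[254L]{Fr2}. If the iteration lowered the outer measure of $Y$, it would make the ground model set $Y^\omega$ null, which is impossible.
\end{proof}

\subsection{The iteration}
Over a model $V$ of GCH, iterate $\bbQ_\beta$ with countable support for $\omega_2$ steps. Let $V_\alpha$ be the intermediate models, $\xi_\alpha\in V_{\alpha+1}$ the generic branches, and $W_\beta$ the final model. We use the following standard facts about such iterations \cite{Sh,BJ,BS}.

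Cardinals are preserved, and the iteration is $\omega^\omega$-bounding. CH holds in $V_\alpha$ for $\alpha<\omega_2$, and every set of $\aleph_1$ reals of $W_\beta$ is contained in such a model. The final model is an extension of $V_\alpha$ by an iteration of the same kind. A P-point that generates an ultrafilter at all stages before a limit stage also does so at the limit. Finally, for each function from reals to reals in $W_\beta$, there is a club in $\omega_2$ such that, for its members $\alpha$ of cofinality $\omega_1$, the restriction of the function to $V_\alpha$ belongs to $V_\alpha$. We say that the function \emph{reflects} at these $\alpha$.

\begin{lemma}\label{L.values}
The model $W_\beta$ satisfies $(*)$ and contains no real random over $V$.
\end{lemma}

\begin{proof}
The bounding property gives $\mathfrak d=\aleph_1$, and Lemma~\ref{L.outer} gives $\non(\cN)=\aleph_1$. Fix a selective ultrafilter $\cU\in V$. If it generates an ultrafilter in $V_\alpha$, that ultrafilter is a P-point by properness and a Q-point by the bounding property, so it is selective. By Lemma~\ref{L.selective} and induction, $\cU$ generates an ultrafilter in $W_\beta$. So $\mathfrak u=\aleph_1$, and $2^\omega$ is covered by the null sets $\{z:z\rs A\text{ is constant}\}$ for $A\in\cU$. Hence $\cov(\cN)=\aleph_1$, and no real is random over $V$.

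Deleting one successor from each sufficiently long node of a condition leaves a condition. Thus $\xi_\alpha$ is eventually different from every member of $\Xi\cap V_\alpha$, and this set is meager in $W_\beta$. Therefore $\non(\cM)=\fc=\aleph_2$.
\end{proof}

\subsection{Rapid growth}
Define $\beta$ recursively as follows. Put $w_n=n+2+\prod_{j<n}|M_j|$. Let $H_n$ be the set of closed cubes in the grid of mesh $w_n^{-2n}$ on $[0,1]^3$. Put
\[
\beta_n=8^{n+1}\prod_{j\le n}2^{|H_j|}.
\]
The next proof is a version of Shelah's $(f,g)$-bounding argument \cite[Chapter~VI]{Sh}.

\begin{lemma}\label{L.fast}
For this $\beta$, in $W_\beta$ the space $\bbR^3$ is covered by $\aleph_1$ sets of one-dimensional Hausdorff measure zero.
\end{lemma}

\begin{proof}
Let $\cC$ consist of the sequences $f$ such that $f(0)\in\omega$ and, for $n\ge1$, $f(n)\subseteq H_n$ and $|f(n)|\le w_n^{f(0)}$. Let $r$ range over sequences with $r(n)\subseteq H_n$ and $|r(n)|\le w_n^n$. Put $f\mathrel{R_j}r$ if $f(n)\subseteq r(n)$ for all $n\ge\max(j,1)$. A sequence $\langle f_i\rangle$ is covered by $r(n)=\bigcup\{f_i(n):i<n,\ f_i(0)<n\}$.

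Suppose $T$ reads a name $\dot f$ for an element of $\cC$ and forces $\dot f(0)=e$. Let $K_0=K_1=[T]$. Obtain $K_{n+1}$ from $K_n$ by keeping, in each cylinder $[t]$ with $|t|=n$, the branches that give a most probable value of $f^\xi(n)$ on $K_n\cap[t]$. Lemma~\ref{L.thin} applies with $\delta_n=2^{-|H_n|}$. There are at most $w_n$ nodes of length $n$. So we obtain $S\le T$ and a ground model sequence $f'$ such that
\begin{equation}\label{E.slalom}
|f'(n)|\le w_n^{e+1}\quad\text{and}\quad S\Vdash\dot f(n)\subseteq f'(n)\qquad(n\ge1).
\end{equation}
It follows that if $r$ covers $N$, every $N$-generic condition forces that $r$ covers $N[\mathbf G]$.

Now let $N,r,p_j,\dot f_i,f_i^*,n_i$ be as in the definition of preserving, and let $e_i=f_i^*(0)$. In $N$, choose for each $j\ge1$ a condition $S_j\le p_j$ and sequences $f'_{i,j}$ satisfying \eqref{E.slalom} for the names $\dot f_i$. The sets $f_i''(n)=\bigcup_{1\le j\le n}f'_{i,j}(n)$ have size at most $w_n^{e_i+2}$, and the sequences $f_i''$ belong to $N$. Hence there is $j\ge1$ such that $f_i''(n)\subseteq r(n)$ for all $i$ and all $n\ge j$. Below $j$, the condition $S_j$ forces that $\dot f_i$ agrees with $f_i^*$. Thus $S_j$ forces $\dot f_i\mathrel{R_{n_i}}r$ for every $i$, and any $N$-generic extension of $S_j$ shows that $\bbQ_\beta$ is preserving.

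By Theorem~\ref{T.pres}, each $z\in[0,1]^3$ in $W_\beta$ lies, for some $r\in V$, in a cube of $r(n)$ for all large $n$. For fixed $r$, the set of such $z$ has one-dimensional measure zero, since $w_n^nw_n^{-2n}\to0$. There are $\aleph_1$ choices of $r$, and countably many translates of $[0,1]^3$ cover $\bbR^3$.
\end{proof}

\section{Approximations}

Throughout this section $\beta_n=8^{n+1}$. As in \cite{FM}, the aim is to approximate a function by a single Borel function along all relevant pencils.

\begin{thm}\label{T.approx}
The following holds in $W_\beta$. Let $F\colon S^2\to\bbR$ be bounded and measurable on every great circle. Then there is a Borel function $G$ with $\|G\|\le\|F\|$ such that, for every pencil $u$ on whose circles $F$ is measurable, $F=G$ almost everywhere on almost every circle of $u$. In particular, $F$ has the Fubini property.
\end{thm}

The last assertion follows from the first, which gives $I_u(F,k)=\int Gk\,d\sigma$.

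\subsection{The generic great circle}
Let $\ell_n=\prod_{j<n}m_j$. For $\xi\in\Xi$ put
\[
y(\xi)=\sum_n\frac{\xi(n)}{\ell_{n+1}}\in[0,1]^2,\qquad a(\xi)=\frac{(y(\xi),1)}{|(y(\xi),1)|}\in S^2.
\]
The next proof uses the energy method familiar from Kaufman's proof of Marstrand's projection theorem; see \cite{Mat}.

\begin{lemma}\label{L.ac}
For every condition $T$, the measure $\int\mu_{a(\xi)}\,d\nu_T(\xi)$ is absolutely continuous with respect to $\sigma$. Also, for every $b\in S^2$, the vector $a(\xi)$ is $\nu_T$-almost surely neither parallel nor orthogonal to $b$.
\end{lemma}

\begin{proof}
Write $\nu=\nu_T$. Only finitely many nodes have negative norm, so there is a constant $c$ with
\[
\nu([t])\le c\,\ell_n^{-2}\prod_{j<n}\beta_j^j\qquad(|t|=n).
\]
The map $y$ sends the cylinders of length $n$ onto distinct closed squares of the grid of mesh $1/\ell_n$. A line meets $O(\ell_n)$ of these squares, and $\ell_n^{-1}\prod_{j<n}\beta_j^j\to0$. So the preimage of every line is null, which proves the second assertion.

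A disc of radius $1/\ell_n$ meets at most $16$ of the squares. Splitting according to the distance between $y(\xi)$ and $y(\xi')$ gives
\[
\int\frac{d\nu(\xi')}{|y(\xi)-y(\xi')|}\le1+16c\sum_n\frac{\ell_{n+1}}{\ell_n^2}\prod_{j<n}\beta_j^j
=1+16c\sum_n\beta_n^{2n}\prod_{j<n}\beta_j^{-j}.
\]
The series converges, since its $n$th term is $8^{2n(n+1)-(n^3-n)/3}$. As $|a(\xi)\times a(\xi')|\ge|y(\xi)-y(\xi')|/3$, we obtain
\begin{equation}\label{E.energy}
\iint\frac{d\nu(\xi)\,d\nu(\xi')}{|a(\xi)\times a(\xi')|}<\infty.
\end{equation}

For $0<\delta<1$, the band $\{x:|a\cdot x|\le\delta\}$ has $\sigma$-measure $\delta$. The intersection of the bands for $a$ and $a'$ has measure at most $2\delta^2/|a\times a'|$. To see this, note that the cone over it in the unit ball lies in a prism of height $2$ and base area $4\delta^2/|a\times a'|$. By \eqref{E.energy}, the functions
\[
h_\delta(x)=\delta^{-1}\nu\{\xi:|a(\xi)\cdot x|\le\delta\}
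\]
are bounded in $L^2(\sigma)$. As $\delta\to0$, the measures $h_\delta\sigma$ converge weakly to $\int\mu_{a(\xi)}\,d\nu$. This measure therefore has a density in $L^2(\sigma)$.
\end{proof}

\begin{lemma}\label{L.generic}
Let $u$ be a pencil, $E\subseteq S^2$ a Borel set, and $B_s\subseteq C_s$ Borel sets for $0<s<1$. No regularity in $s$ is assumed. Suppose that
\begin{equation}\label{E.large}
\{s:\rho_s(B_s\cap Z)>0\}\text{ is nonnull for every nonnull Borel }Z\subseteq E.
\end{equation}
Let $g\in\SO(3)$ and $\dot a=g\,a(\dot\xi)$. Then $\bbQ_\beta$ forces that every compact subset of $E\cap C(\dot a)$ of positive $\mu_{\dot a}$-measure meets $B_s$ for some ground model $s$. Here Borel sets are reinterpreted in the extension.
\end{lemma}

\begin{proof}
Write $a_\xi=g\,a(\xi)$. Lemma~\ref{L.ac} holds for $a_\xi$ as well. Let $T$ force that $\dot K$ is such a compact set. We may assume that $T$ reads a code for it, giving compact sets $K^\xi$ for $\xi\in[T]$. Put $\nu=\nu_T$ and $L_\xi=K^\xi\cap E\cap C(a_\xi)$. Then $\mu_{a_\xi}(L_\xi)>0$ for $\nu$-almost all $\xi$. Otherwise Lemma~\ref{L.thin} and absoluteness would give an extension of $T$ forcing the opposite.

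Discard the null set of $\xi$ for which $a_\xi$ is parallel or orthogonal to the pole of $u$. For the remaining $\xi$, the circle $C(a_\xi)$ meets each $C_s$ in at most two points, and the derivative of $u$ along it exists and is nonzero except at finitely many points. Define a Borel family of finite measures by
\[
\tau_s(B)=\int\#(L_\xi\cap C_s\cap B)\,d\nu(\xi),
\]
and let $\tau=\int_0^1\tau_s\,ds$. Changing variable along $C(a_\xi)$ gives
\[
\tau(B)=\int\int_{L_\xi\cap B}\Big|\frac{du}{d\ell}\Big|\,d\ell\,d\nu(\xi).
\]
So $\tau$ is nonzero and concentrated on $E$. By Lemma~\ref{L.ac}, $\tau=w\sigma$ for a Borel function $w\ge0$, which we take to vanish off $E$. Thus $Z=\{w>0\}$ is a nonnull subset of $E$.

Both $\tau_s$ and $w\rho_s$ are concentrated on $u^{-1}(s)$, and both families integrate to $\tau$. By uniqueness of disintegration, $\tau_s=w\rho_s$ for almost all $s$. By \eqref{E.large}, this equality holds for some $s$ with $\rho_s(B_s\cap Z)>0$. Choose a compact $B\subseteq B_s\cap Z$ with $\rho_s(B)>0$. Then $\tau_s(B)>0$, so the Borel set $\{\xi\in[T]:K^\xi\cap B\ne\emptyset\}$ has positive $\nu$-measure. By Lemma~\ref{L.thin}, some $S\le T$ forces that $\dot K$ meets $B$.
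\end{proof}

\subsection{Envelopes}
For a pencil $u$, let $\cN_u$ be the $\sigma$-ideal of all $A\subseteq S^2$ such that $A\cap C_s$ is $\rho_s$-null for almost all $s$. A Borel set belongs to $\cN_u$ exactly when it is null. Given $A$, the Borel sets $E$ with $A\setminus E\in\cN_u$ are closed under countable intersections. Let $E_u(A)$ be one of least measure. By minimality,
\begin{equation}\label{E.envelope}
A\cap Z\notin\cN_u\quad\text{for every nonnull Borel }Z\subseteq E_u(A).
\end{equation}

\begin{lemma}\label{L.envelope}
In $W_\beta$, let $A\subseteq S^2$ be measurable on all great circles and on all circles of two pencils $u$ and $v$, possibly equal. Then $E_u(A)\cap E_v(S^2\setminus A)$ is null.
\end{lemma}

\begin{proof}
Let $E=E_u(A)$ and $E'=E_v(S^2\setminus A)$. For each $s$ choose a code for a Borel set $B_s\subseteq A\cap C_s$ with $\rho_s(A\setminus B_s)=0$. For each code of a nonnull Borel $Z\subseteq E$ and each code of a null Borel $Y\subseteq[0,1]$, use \eqref{E.envelope} to choose $s\notin Y$ with $\rho_s(B_s\cap Z)>0$. Make the corresponding choices for $S^2\setminus A$, $v$ and $E'$. Fix $\alpha<\omega_2$ at which all four choice functions reflect, and such that $u,v,E,E'$ are coded in $V_\alpha$. Then the family $\langle B_s:s\in V_\alpha\rangle$ belongs to $V_\alpha$ and satisfies \eqref{E.large} there.

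Fix a countable dense subgroup $\Delta\in V$ of $\SO(3)$. Let $g\in\Delta$ and $a=g\,a(\xi_\alpha)$. By Lemma~\ref{L.generic}, in $V_{\alpha+1}$ the set
\[
C(a)\cap\Big((S^2\setminus E)\cup\bigcup_{s\in V_\alpha}B_s\Big)
\]
has outer measure one in $C(a)$. By Lemma~\ref{L.outer}, applied to the rest of the iteration, the same set has outer measure one in $W_\beta$. It is contained in $(S^2\setminus E)\cup A$, which is measurable on $C(a)$. Hence $\mu_a(E\setminus A)=0$. In the same way $\mu_a(E'\cap A)=0$, and so $\mu_a(E\cap E')=0$. Since $g\in\Delta$ was arbitrary, the Borel set
\[
D=\bigcup_{g\in\Delta}g^{-1}(E\cap E')
\]
satisfies $\mu_{a(\xi_\alpha)}(D)=0$.

Suppose $E\cap E'$ is not null. Then $D$ is conull, because $\Delta$ acts ergodically on $S^2$. Work in $V_\alpha$, where $D$ is coded. For each condition $T$, Lemma~\ref{L.ac} gives $\mu_{a(\xi)}(D)=1$ for $\nu_T$-almost all $\xi$. By Lemma~\ref{L.thin} and genericity, $\mu_{a(\xi_\alpha)}(D)=1$, a contradiction.
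\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.approx}]
Fix a longitude $v$, and let $u$ be any pencil on whose circles $F$ is measurable. For rational $q$ put $A_q=\{x:F(x)>q\}$. Write $A=A_q$ and $A'=S^2\setminus A$.

The set $E_v(A)\cup E_v(A')$ is conull, since its complement is a Borel member of $\cN_v$. Lemma~\ref{L.envelope} therefore gives $E_u(A)\subseteq E_v(A)$ modulo a null set. By symmetry these two sets agree modulo a null set. Also,
\[
E_u(A)\setminus A\subseteq(A'\setminus E_u(A'))\cup(E_u(A)\cap E_u(A')),
\]
and the right side is in $\cN_u$ by Lemma~\ref{L.envelope} applied with both pencils equal to $u$. It follows that the symmetric difference of $A_q$ and $E_v(A_q)$ is in $\cN_u$ for every $q$.

Let $G(x)$ be $\sup\{q:x\in E_v(A_q)\}$, truncated to $[-\|F\|,\|F\|]$. This Borel function does not depend on $u$, and it agrees with $F$ outside a set in $\cN_u$.
\end{proof}

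\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set theory: on the structure of the real line}, A K Peters, 1995.

\bibitem{BS} A. Blass and S. Shelah, \emph{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic \textbf{33} (1987), 213--243.

\bibitem{ES} M. Elekes and J. Stepr\=ans, \emph{Set-theoretical problems concerning Hausdorff measures}, arXiv:1508.02053.

\bibitem{FM} I. Farah and M. Magidor, \emph{Independence of the existence of Pitowsky spin models}, arXiv:1212.0110.

\bibitem{Frei} C. Freiling, \emph{Axioms of symmetry: throwing darts at the real number line}, J. Symbolic Logic \textbf{51} (1986), 190--200.

\bibitem{Fr} D. H. Fremlin, \emph{Real-valued-measurable cardinals}, in: Set theory of the reals, Israel Math. Conf. Proc. \textbf{6}, 1993.

\bibitem{Fr2} D. H. Fremlin, \emph{Measure theory}, vol.~2, Torres Fremlin, 2001.

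\bibitem{Fri} H. Friedman, \emph{A consistent Fubini--Tonelli theorem for nonmeasurable functions}, Illinois J. Math. \textbf{24} (1980), 390--395.

\bibitem{Go} M. Goldstern, \emph{Tools for your forcing construction}, in: Set theory of the reals, Israel Math. Conf. Proc. \textbf{6}, 1993.

\bibitem{GK} M. Goldstern and J. Kellner, \emph{New reals: can live with them, can live without them}, Math. Log. Q. \textbf{52} (2006), 115--124; arXiv:math/0505471.

\bibitem{Ke} J. Kellner, \emph{Pitowsky's Kolmogorovian models and super-determinism}, Found. Phys. \textbf{47} (2017), 132--148.

\bibitem{LM} M. Laczkovich and A. W. Miller, \emph{Measurability of functions with approximately continuous vertical sections and measurable horizontal sections}, arXiv:math/9411206.

\bibitem{Ma} A. R. D. Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12} (1977), 59--111.

\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

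\bibitem{Me} N. D. Mermin, \emph{Comment on ``Resolution of the Einstein--Podolsky--Rosen and Bell paradoxes''}, Phys. Rev. Lett. \textbf{49} (1982), 1214.

\bibitem{P1} I. Pitowsky, \emph{Resolution of the Einstein--Podolsky--Rosen and Bell paradoxes}, Phys. Rev. Lett. \textbf{48} (1982), 1299--1302.

\bibitem{P2} I. Pitowsky, \emph{Deterministic model of spin and statistics}, Phys. Rev. D \textbf{27} (1983), 2316--2326.

\bibitem{P3} I. Pitowsky, \emph{Quantum mechanics and value definiteness}, Philos. Sci. \textbf{52} (1985), 154--156.

\bibitem{Sh} S. Shelah, \emph{Proper and improper forcing}, 2nd ed., Springer, 1998.

\bibitem{Shi} J. Shipman, \emph{Cardinal conditions for strong Fubini theorems}, Trans. Amer. Math. Soc. \textbf{321} (1990), 465--481.

\bibitem{Za} J. Zapletal, \emph{Forcing idealized}, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
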